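# Higher Symmetries and Duality for Lattices with Interactions of Arbitrary Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Euler equations on $\mathbb Z^2$ for translation invariant Lagrangians with pair interactions of any finite range. Under three explicit nondegeneracy conditions, a single higher symmetry of any order forces the interaction graph to be the square or the triangular lattice. In the triangular case the equation admits Adler's duality transformations. In the square case the conditions hold for every nonlinear equation, and we prove Adler's conjecture that his list of eight discrete Toda lattices is exhaustive.

## 1 Introduction

The discrete-time Toda lattices of Hirota [5] and Suris (see [9]) and their relativistic versions have the form
$$(T_m-1)f(x)+(T_n-1)g(y)+(T_mT_n-1)h(z)=0, \tag{1.1}$$
where $x=q-q_{-1,0}$, $y=q-q_{0,-1}$, $z=q-q_{-1,-1}$. Adler [1, 2] classified the equations with $f'g'h'\ne0$ that admit duality transformations. For $h=0$ this test is empty. He obtained eight such lattices from Bäcklund transformations and conjectured that there are no others, noting that Yamilov's theorem [10] had no discrete counterpart.

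Later work explained the integrability of these lattices through quad-equations [3, 4, 9], and a symmetry test was developed for quad-equations with five-point symmetries [6]. Here neither the interaction graph nor the order of the symmetry is prescribed. The graph need not even be planar. I know of no earlier classification in this generality.

The idea is to study small waves on a linear background. A symmetry makes the amplitude of the four-wave resonances vanish. This principle is due to Zakharov and Schulman [11]; the related symbolic method for lattices is described in [8]. The principle has exceptions, which we exclude starting from a collinearity argument in Lie's theory of double translation surfaces [7]. We then send two waves to infinity along the dispersion curve. This bounds the range of the interaction and gives functional equations for the forces.

Section 2 states the results. The amplitude is studied in Section 3, and the range is bounded in Section 4. Section 5 treats the remaining nine-, five- and seven-point equations.

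## 2 Lattices with pair interactions

### 2.1 Higher symmetries

Let $E=-E$ be a finite set of nonzero vectors, called *bonds*, which generates $\mathbb Z^2$. Let $E_+$ contain one bond from each pair $\pm e$. We consider the lattices
$$\sum_{e\in E}f_e(q_{v+e}-q_v)=0,\qquad f_{-e}(x)=-f_e(-x),\quad f_e'\not\equiv0 .\tag{2.1}$$
Every linear function $q_v=p\cdot v$ is a solution. The $f_e$ are assumed holomorphic near $p\cdot e$, for $p$ in a domain $U\subset\mathbb C^2$. We shrink $U$ freely, so that $p$ is always generic.

Put $a_e=f_e'(p\cdot e)$. Primes on $a_e$ denote derivatives in the argument $p\cdot e$. For $\xi=(\lambda,\mu)\in(\mathbb C^*)^2$ define
$$D=\sum_E a_e(\xi^e-1),\qquad W=\sum_E a_e'\xi^e,\qquad Y=\sum_E a_e''(\xi^e-1).$$
Under $\xi\to\xi^{-1}$ the functions $D,Y$ are even and $W$ is odd. The linearized equation is $D(T)u=0$, and $\Gamma=\{D=0\}$ is the *dispersion curve*.

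A *perturbation* of $p$ is a solution that is a formal power series in finitely many parameters with constant term $p\cdot v$. The operator $D(T)$ is surjective on functions on $\mathbb Z^2$, so perturbations can be constructed order by order.

**Definition 1.** Let $\varphi$ be a function of finitely many differences $q_v-q_0$, holomorphic near the linear solutions. It is a *symmetry* if, for every perturbation $q$, its shifts solve the equation linearized at $q$. It is a *higher symmetry* unless it is constant on the perturbations of each $p$ in some open set.

**Definition 2.** The lattice is *nondegenerate* if for generic $p$:

- (N1) the form $H=\sum_{E_+}a_e\,e\otimes e$ is nondegenerate;
- (N2) $D$ is irreducible;
- (N3) the functions $a_e$, $e\in E_+$, of $p$ are linearly independent over $\mathbb C$.

We will use an elementary fact:

$(*)$ If the vectors $e_i$ are pairwise non-parallel and $\sum\phi_i(p\cdot e_i)=0$, then all $\phi_i$ are polynomials.

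To see it, differentiate along directions that annihilate all terms but one. In particular, (N3) holds whenever no two bonds of $E_+$ are parallel and no $f_e$ is a polynomial.

Let $\omega(\xi)=\sum_v(\partial\varphi/\partial q_v)\,\xi^v$, evaluated at the linear solution. Note that $\omega(1)=0$.

**Lemma 1.** *For a higher symmetry of a nondegenerate lattice and generic $p$, the function $\omega$ is not constant on $\Gamma$.*

*Proof.* Suppose that $D$ divides $\omega$. Subtract from $\varphi$ a constant and shifts of the left side of (2.1) with polynomial coefficients, so that its Taylor series starts in some degree $k\ge2$. Represent the leading form by a symmetric Laurent polynomial $\varphi_k(\xi_1,\dots,\xi_k)$.

Take a perturbation with first-order term $\sum\varepsilon_j\xi_j^v$, $\xi_j\in\Gamma$. The coefficient of $\varepsilon_1\cdots\varepsilon_k$ in the linearized equation gives $D(\xi_1\cdots\xi_k)\varphi_k=0$. The first factor is not identically zero on the irreducible variety $\Gamma^k$. Hence $\varphi_k$ lies in the ideal generated by the $D(\xi_j)$, and $k$ can be raised.

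So $\varphi$ is constant on the perturbations of $p$. The closed set of such $p$ therefore has no interior. ∎

### 2.2 Classification theorem

Suppose that in (1.1) we have $f'g'h'\neq0$ and $\Delta=f'g'+g'h'+h'f'\ne0$. By [2, Theorem 1 and §2.2], the equation admits duality transformations if and only if $u=1/f'$, $v=1/g'$, $w=1/h'$ satisfy
$$(v+w)u'+(u+w)v'=(u+v)w',\qquad z=x+y. \tag{2.2}$$
This means that the map $X=g(y)+h(x+y)$, $Y=-f(x)-h(x+y)$ has an inverse of the same form. The nondegenerate solutions of (2.2) are the nine families (A)–(I) of [2, Theorem 3].

**Theorem 2.** *Let a nondegenerate lattice (2.1) have a higher symmetry. Then, in a suitable basis of $\mathbb Z^2$, one of the following holds.*

*(i) The lattice is (1.1) with $f'g'h'\ne0$, and it admits duality transformations.*

*(ii) Up to changes $q\to c(q-p\cdot v)$ and a constant factor, the lattice is either*
$$(T_m-1)x=(T_n-1)\log(e^y-1)$$
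*or $(T_m-1)f(x)=(T_n-1)f(y)$, where $f(x)$ is one of*
$$\log x,\quad \frac1x,\quad \log\Big(1-\frac1x\Big),\quad e^x,\quad \log(e^x-1),\quad \frac1{e^x-1},\quad \log\frac{e^x-\kappa}{e^x-1}.$$

The lattices in (ii) are those of [2, Theorem 4]. For a five-point lattice, $\det H=a_1a_2$, and $D=a_1(\lambda-2+\lambda^{-1})+a_2(\mu-2+\mu^{-1})$ is irreducible unless $a_1+a_2=0$. So every nonlinear five-point lattice is nondegenerate, and we obtain Adler's conjecture.

**Corollary 3.** *A lattice $(T_m-1)f(x)=(T_n-1)g(y)$, $f'g'\not\equiv0$, with a higher symmetry is either linear or equivalent to one of the eight lattices in (ii).*

**Remark.** Theorem 2 is a statement of necessity. For the integrability of the listed lattices see [1, 3, 4, 9].

Degenerate lattices are not classified here, and some nondegeneracy condition is needed. Indeed, put $I=f(x)+\sum_jc_j(T_n^j+T_n^{-j})x$. Then $(T_m-1)I=0$ has the form (2.1) and arbitrary range, and $\varphi=I$ is a higher symmetry for every $f$.

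From now on the assumptions of Theorem 2 are in force.

## 3 Resonances

We use four properties of $\Gamma$.

- It is invariant under $\xi\to\xi^{-1}$.
- It is invariant under no translation $\xi\to\sigma\xi$ with $\sigma\ne1$. Indeed, the constant term of $D$ is nonzero by (N3), and $E$ generates $\mathbb Z^2$.
- Its tangent direction in the coordinates $\log\xi$ is not constant.
- At its places at infinity the order vectors of $\xi$ lie on at least four different rays. These are the normals to the sides of the Newton polygon $\Pi=\operatorname{conv}E$.

### 3.1 Four waves

A *resonance* is a quadruple in $\Gamma^4$ with $\xi_1\xi_2\xi_3\xi_4=1$. Write $W_j=W(\xi_j)$, $W_{ij}=W(\xi_i\xi_j)$, and similarly for $D$ and $Y$. A resonance is *regular* if $D_{12}D_{13}D_{14}\ne0$. Its amplitude is
$$\Theta=\sum_{j=1}^4Y_j+\sum_{j=2}^4\left[\frac{(W_{1j}-W_1-W_j)(W_{1j}+W_k+W_l)}{D_{1j}}-Y_{1j}\right],\tag{3.1}$$
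where $\{j,k,l\}=\{2,3,4\}$. It is symmetric in the four waves.

**Theorem 4.** *$\Theta=0$ at every regular resonance.*

*Proof.* **Step 1.** Modulo $\varepsilon_j^2$ there is a perturbation
$$q=p\cdot v+\sum_{j\le3}\varepsilon_j\xi_j^v-\sum_{i<j\le3}\varepsilon_i\varepsilon_j\frac{W_{ij}-W_i-W_j}{D_{ij}}(\xi_i\xi_j)^v+\varepsilon_1\varepsilon_2\varepsilon_3\,u(v),$$
where $D(T)u=-\Theta\,\xi_4^{-v}$. The function
$$\varphi[q]-\varphi[p\cdot v]-\sum_{j\le3}\omega(\xi_j)\,\varepsilon_j\,\partial q/\partial\varepsilon_j$$
solves the linearized equation and has no first-order terms. Its second-order terms are multiples of $(\xi_i\xi_j)^v$, so they vanish by regularity. Its third-order term is $\big(\omega(T)-\sum_{j\le3}\omega(\xi_j)\big)u+\mathrm{const}\cdot\xi_4^{-v}$. Applying $D(T)$ gives
$$\big(\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)-\omega(\xi_4^{-1})\big)\,\Theta=0.\tag{3.2}$$

**Step 2.** Suppose that $\Theta\ne0$ at a regular point of an irreducible component $S$ of the variety of resonances. Then $\dim S\ge2$, and no product $\xi_i\xi_j$ is identically $1$ on $S$. Since $\Gamma\cap\sigma\Gamma$ is finite for $\sigma\ne1$, the variety $S$ is a surface, and all its projections to $\Gamma^2$ are dominant.

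Compare (3.2) with the same relation for $3\leftrightarrow4$. It follows that $\omega(\xi)+\omega(\xi^{-1})$ is constant on $\Gamma$, hence zero. Thus
$$\sum_{j=1}^4\omega(\xi_j)=0\quad\text{on }S.\tag{3.3}$$

Let $\bar\Gamma$ be the smooth complete model of $\Gamma$, and consider the even map
$$\gamma=[d\log\lambda:d\log\mu:d\omega]:\bar\Gamma\to\mathbb P^2.$$
The differentials of (3.3) and of $\prod\xi_j=1$ are three linear relations among four local parameters, valid on a surface. Their rank is at most two, so the four points $\gamma(\xi_j)$ are collinear.

By Lemma 1, $\omega$ has a pole at some place $P$ at infinity, and there $\gamma(P)=o=[0:0:1]$. Projection of $\gamma$ from $o$ gives the tangent direction of $\Gamma$.

**Step 3.** In the normalized closure of $S$ in $\bar\Gamma^4$, choose a curve $C$ which $(\xi_1,\xi_3)$ maps onto $\{P\}\times\bar\Gamma$. At least one of $\xi_2,\xi_4$ is at infinity along $C$.

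*Suppose that only $\xi_2$ is.* The order vectors of $\xi_1$ and $\xi_2$ are opposite. So for a character $\chi\neq1$ orthogonal to them, $\chi(\xi_3\xi_4)$ is constant on $C$. In particular $\xi_4$ is not constant on $C$.

Collinearity with $o$ shows that $\Gamma$ has the same tangent direction at $\xi_3$ and $\xi_4$. The differential $d\log(\xi_3\xi_4)$ along $C$ has this direction and is annihilated by $\chi$, so it is zero. As $\Gamma$ has no translation symmetry, $\xi_3\xi_4=1$ on $C$.

Now approach a generic point of $C$ from $S$. The chord through $\gamma(\xi_3)$ and $\gamma(\xi_4^{-1})$ tends to a tangent of $\gamma$, and it contains $\gamma(\xi_1)\to o$. So all tangents of $\gamma$ pass through $o$. Then the tangent direction of $\Gamma$ is constant, a contradiction.

*Suppose that both are.* Let $t_1,t_2,t_4$ be local parameters at the three places. The monomials in these parameters that have order zero along $C$ form a lattice of rank two. On $C$ the characters of $\xi_3$ are constant multiples of such monomials, and they give a sublattice of finite index. Hence no nontrivial monomial of order zero is constant on $C$.

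The strongest poles in (3.3) must cancel. Two of them cannot, since their ratio would be a constant monomial. So three cancel, which gives $1+c_1M_1+c_2M_2=0$ on $C$ with independent monomials $M_1,M_2$. At the places of $C$, the orders of $(M_1,M_2)$ then lie on the three rays through $(1,0)$, $(0,1)$, $(-1,-1)$. So the order vectors of $\xi_3$ lie on three rays, although $\Gamma$ has at least four. ∎

### 3.2 Three waves

By (N1), $\Gamma$ has two smooth branches at $\xi=1$. Their tangent vectors $n$ satisfy $H(n,n)=0$ and span $\mathbb C^2$. Let $\nabla$ denote the gradient in $\log\xi$, and note that $\nabla W(\xi)-\nabla W(1)=\partial_pD(\xi)$. For either tangent $n$ define the odd function
$$c(\xi)=\frac{n\cdot\partial_pD}{n\cdot\nabla D}.$$

**Lemma 5.** *Let $\xi_1,\xi_2,\xi_3\in\Gamma$ satisfy $\xi_1\xi_2\xi_3=1$ and $n\cdot\nabla D(\xi_j)\ne0$. Then*
$$(W_1+W_2+W_3)\big(c(\xi_1)+c(\xi_2)+c(\xi_3)\big)=0.$$

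*Proof.* Consider the resonances with $\xi_4$ on the branch $\log\xi_4=\delta n+O(\delta^2)$. All components of this set have dimension at least two, while its part $\delta=0$ is a curve. So $(\xi_1,\xi_2,\xi_3,1)$ is a limit of resonances with $\delta\ne0$.

These are regular, because $D_{j4}\sim\delta\,n\cdot\nabla D(\xi_j)$. Also $W_{j4}-W_j-W_4=\delta\,n\cdot\partial_pD(\xi_j)+o(\delta)$. The terms with $Y$ in (3.1) cancel in the limit, and $\Theta$ tends to the stated product. ∎

## 4 The Newton polygon

### 4.1 The heights of the sides

Given a side of $\Pi$, choose a basis in which $e=(i,j)$ and the side lies in the row $j=w>0$. The number $w$ is the *height* of the side. Write $p=(s,t)$ and
$$D=\sum_jA_j(\lambda)\mu^j,\qquad W=\sum_jB_j(\lambda)\mu^j .$$
Since $p\cdot e=is+jt$, we have $\partial_tA_w=wB_w$ and $w\,\partial_sA_w=\lambda\partial_\lambda\partial_tA_w$. Roots of Laurent polynomials are always meant to be nonzero.

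**Lemma 6.** *If $B_w$ vanishes at all simple roots of $A_w$, then the side is exponential: $a_e'=\kappa a_e$ for all its bonds, with one constant $\kappa\ne0$.*

*Proof.* By assumption the simple roots do not depend on $t$. At a root of multiplicity $k\ge2$, the polynomial $\partial_sA_w$ vanishes to order at least $k-1$. If this root depended on $t$, then $\partial_\lambda\partial_tA_w$ would vanish to order exactly $k-2$, which is impossible.

So no root depends on $t$, and $a_e'/a_e$ is the same for all bonds of the side. These bonds are not parallel, so the ratio is a constant. It is nonzero by (N3). ∎

**Theorem 7.** *Every side of $\Pi$ has height one.*

*Proof.* Suppose that $w\ge2$, and put
$$R(\mu)=D(1,\mu)=\sum_{j=1}^wR_j(\mu^j-2+\mu^{-j}),\qquad R_j=A_j(1).$$
By (N3), the $R_j$ of the nonempty rows are linearly independent. The indices of these rows have no common divisor. Hence $R_w\ne0$, the root $\mu=1$ is exactly double, and each of the other $2w-2$ roots is a nonconstant function of $p$. Also $\sum j^2R_j\ne0$, so $n_1\ne0$ for both tangents $n=(n_1,n_2)$.

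**Step 1: a family of triples.** Fix a root $\zeta\ne1$ of $R$ and a root $r$ of $A_w$. Take a branch $(\rho(Z),Z)$ of $\Gamma$ with $\rho\to r$ as $Z\to\infty$. By (N2), $\rho$ is not constant, so
$$\log(\rho/r)=c_0Z^{-\theta}+\cdots,\qquad c_0\ne0,\quad\theta>0.$$
For generic $p$, this and the following Puiseux series converge and depend holomorphically on $p$. Put
$$\xi_1=(\rho(Z),Z),\qquad \xi_2^{-1}=(\rho(Z\mu),Z\mu),\qquad \xi_3=\big(\rho(Z\mu)/\rho(Z),\mu\big).$$
The function $\Phi=D(\xi_3)$ is holomorphic in $(Z^{-1/N},\mu)$ near $(0,\zeta)$ for some $N$. It reduces to $R(\mu)$ at $Z=\infty$.

Consider any branch $\mu=\mu(Z)\to\zeta$ of $\Phi=0$. Since $\zeta^\theta\ne1$, the point $\xi_3$ is not constant on it, and $\Gamma$ has different tangent directions at $\xi_1$ and $\xi_2$. Therefore the three equations $D(\xi_j)=0$, with $\xi_1\xi_2\xi_3=1$, have independent differentials at generic points of the branch. In particular, $\Phi$ has no multiple factors.

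**Step 2: $V=W_1+W_2+W_3$ vanishes on each such branch.** Otherwise Lemma 5 gives $\sum c(\xi_j)=0$ for both $n$. Then the vector
$$\dot p=n,\qquad (\log\xi_j)\dot{}=-c(\xi_j)\,n$$
satisfies the linearized equations of the family of triples, so it is tangent to this family. Write $\partial_n=n\cdot\partial_p$. The components for $\xi_1$ give
$$c(\xi_1)=-\frac{\partial_n\log\rho}{n_1-n_2Z\partial_Z\log\rho}\ \longrightarrow\ -\frac{\partial_n\log r}{n_1}.$$
The function $c(\xi_2^{-1})=-c(\xi_2)$ has the same limit, so $c(\xi_3)\to0$. The second component for $\xi_3$ reads
$$-c(\xi_3)\,n_2=\partial_n\log\mu-c(\xi_1)\,n_2\,Z\partial_Z\log\mu .$$
In the limit, $\partial_n\zeta=0$ for both $n$. This is impossible, as $\zeta$ is not constant.

**Step 3: consequences of $V=0$.** If $W(\rho(Z),Z)$ grew like $Z^\vartheta$ with $\vartheta>0$, then $V=0$ would give $\zeta^\vartheta=1$. So $W$ is bounded on the branch $\rho$. In particular $B_w(r)=0$ for every root $r$, and the side is exponential by Lemma 6.

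Moreover, $V$ is now holomorphic near $(0,\zeta)$ and reduces to $W(1,\mu)$ at $Z=\infty$. It vanishes on the reduced curve $\Phi=0$, so it is divisible by $\Phi$. Hence $W(1,\mu)$ vanishes at every root $\zeta\neq1$ of $R$, with at least the same multiplicity. It also vanishes at $\mu=\pm1$. Comparing degrees and leading coefficients,
$$W(1,\mu)=\kappa R(\mu)\frac{\mu+1}{\mu-1}.$$
The coefficient of $\mu^{w-1}$ gives
$$B_{w-1}(1)-\kappa R_{w-1}=2\kappa R_w.\tag{4.1}$$

**Step 4: contradiction.** The polynomial $W-\kappa D$ has no row $w$ and is bounded on the branch $\rho$. Since $w-1\ge1$, it follows that $B_{w-1}(r)=\kappa A_{w-1}(r)$. For an exponential side, $r=r_0\exp(-\kappa s)$ with constant $r_0$.

For the bonds $(i,w-1)$ put $x_i=is+(w-1)t$ and $\phi_i(x_i)=(a_e'-\kappa a_e)\exp(-\kappa x_i)$. The last relation becomes $\sum r_0^i\phi_i(x_i)=0$, so the $\phi_i$ are polynomials by $(*)$.

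Thus, as a function of $t$, the left side of (4.1) is a polynomial times $\exp(\kappa(w-1)t)$. The right side is a nonzero multiple of $\exp(\kappa wt)$. This is a contradiction. ∎

It follows that $0$ is the only interior lattice point of $\Pi$. Place one side on the segment from $(0,1)$ to $(l,1)$. As $(1,0)$ is not interior, $l\le2$, and the only possible bonds in row zero are $\pm(1,0)$. So $E$ is the five-point stencil, the seven-point stencil, or a subset of the $3\times3$ square containing its corners.

### 4.2 The identity attached to a side

Write $D=A\mu+G+\bar A/\mu$, where $A=\sum_{i=0}^la_i\lambda^i$ and the bar means $\lambda\to1/\lambda$. Put
$$B=A_t,\qquad S=A(1),\qquad b_i=a_i'/a_i,\qquad d=b_0-b_l.$$
By (N3), $S\ne0$.

**Lemma 8.** *The following identity in $\lambda$ holds:*
$$G\Big(b_0'-b_l'-\frac{dS_t}S\Big)=\bar A\Big(b_l'\lambda^l-b_0'+\frac{dB}S\Big)+A\Big(b_l'\lambda^{-l}-b_0'+\frac{d\bar B}S\Big).\tag{4.2}$$

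*Proof.* For an exponential side both parts vanish. Otherwise, by Lemma 6 and $l\le2$, the roots of $A$ are simple. Fix a root $r$ with its branch $\rho$.

For generic $\lambda$, let $\mu\ne\mu'$ be the roots of $D(\lambda,\cdot)$, and put $\zeta=\mu/\mu'$. By the implicit function theorem, for large $Z$ there are resonances with
$$\xi_1=(\rho(Z),Z),\qquad \xi_2^{-1}\sim(r,Z\zeta),\qquad \xi_3=(\lambda,\mu),\qquad \xi_4^{-1}\to(\lambda,\mu').$$
They are regular, because
$$D_{12}\to S(\zeta-1)^2/\zeta,\qquad D_{13}\sim A(r\lambda)\mu Z,\qquad D_{14}\sim A(r/\lambda)Z/\mu'.$$
Introduce
$$J(x)=\big(B(x\lambda)\mu-B(x)\big)\big(B(x\lambda)-B(x)/\mu'\big),\qquad K=B(\lambda)\mu+\bar B(\lambda)/\mu'-S_t(1+\zeta).$$
The limit of $\Theta/Z=0$ is
$$A_{tt}(r)(1+\zeta)-A_{tt}(r\lambda)\mu-\frac{A_{tt}(r/\lambda)}{\mu'}+\frac{J(r)}{A(r\lambda)}+\frac{J(r/\lambda)}{A(r/\lambda)}+\frac{B(r)}SK=0.$$

Divide by $-rA_\lambda(r)$ and sum over the roots. For a polynomial $Q=\sum_{i\le l}Q_ix^i$, this operation sends $Q(r)$ to $Q_0/a_0-Q_l/a_l$. The terms with $J$ give minus the sum of the residues of $J(x)\,dx/\big(xA(x)A(x\lambda)\big)$ at its finite nonzero poles. This equals the sum of its residues at $0$ and $\infty$, namely
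$$b_0^2(\mu-1)(1-1/\mu')-b_l^2(\lambda^l\mu-1)(1-\lambda^{-l}/\mu').$$
Altogether,
$$b_0'(\mu-1)(1/\mu'-1)-b_l'(\lambda^l\mu-1)(\lambda^{-l}/\mu'-1)+dK/S=0 .$$
Multiply by $A\mu'$ and use $A(\mu+\mu')=-G$, $A\mu\mu'=\bar A$. This gives (4.2). ∎

Let $g$ be the coefficient of $\lambda^l$ in $G$. It is zero except for the seven-point stencil. The coefficient of $\lambda^l$ in (4.2) is
$$g\Big(b_0'-b_l'-\frac{dS_t}S\Big)=a_0a_l\Big(\frac{b_l'}{a_l}-\frac{b_0'}{a_0}+\frac{b_0^2-b_l^2}S\Big).\tag{4.3}$$
For $l=1$, put $u=1/a_0$ and $v=1/a_1$. The left side of (4.3) is $gS\,\partial_t\frac{uv'-u'v}{u+v}$, and the right side is $S\,\partial_t\frac{u'-v'}{u+v}$. Hence
$$\partial_t\,\frac{(1+gu)v'-(1+gv)u'}{u+v}=0.\tag{4.4}$$

## 5 The remaining stencils

### 5.1 A test resonance

A few explicit lattices satisfy these identities without belonging to the lists. They are excluded by a single resonance.

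Let $\xi^4=1$, and choose $E_+$ so that $\xi^e\in\{1,i,-1\}$ on it. Let $P$ and $N$ be the sums of the $a_e$, $e\in E_+$, with $\xi^e=i$ and $\xi^e=-1$ respectively. Let $P',P'',N''$ be the corresponding sums of derivatives.

**Lemma 9.** *Suppose that $a_e,a_e',a_e''$ are rational functions on a smooth irreducible algebraic surface $\mathcal P$, and that the image of $U$ in $\mathcal P$ contains an open set. Take a point of $\mathcal P$ where these functions are regular, all $a_e\ne0$, and $P=-2N\ne0$. Suppose that at this point no sum $\sum a_e\xi^e$ over a side of $\Pi$ vanishes. Then*
$$4P''-16N''-12P'^2/P=0.\tag{5.1}$$

*Proof.* We have $D(\xi)=-2P-4N=0$ and $D(\xi^2)=-4P$. So $(\xi,\xi,\xi,\xi)$ is a regular resonance. Since $W(\xi)=2iP'$ and $W(\xi^2)=0$, its amplitude is the left side of (5.1).

By the condition on the sides, no component of $\Gamma$ through $\xi$ is given by a binomial. The product of two branches at $\xi$ is therefore two-dimensional, and the resonances near $(\xi,\xi,\xi,\xi)$ form a surface.

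The variety of all resonances over $\mathcal P$ has dimension at least four at this point. So its components through the point dominate $\mathcal P$. By Theorem 4, $\Theta$ vanishes on them. ∎

### 5.2 Nine-point lattices

Let $a_0,a_1,a_2,a_3$ correspond to the bonds $(-1,1),(0,1),(1,1),(1,0)$. One of $a_1,a_3$ may be absent, but not both, since $E$ generates $\mathbb Z^2$. Equation (4.3) for the top side and for the right side gives
$$\frac{b_0'}{a_0}-\frac{b_2'}{a_2}=\frac{b_0^2-b_2^2}{a_0+a_1+a_2}=\frac{b_0^2-b_2^2}{a_0+a_3+a_2}.$$
By (N3), $a_1\ne a_3$. So $b_0^2=b_2^2$, and this is a nonzero constant. Interchanging the axes if necessary, we may assume $b_2=-b_0=\kappa$. Then
$$a_0+a_2=\exp(\kappa s)\,h(t),\qquad h=c_0\exp(-\kappa t)+c_2\exp(\kappa t),\qquad c_0c_2\ne0 .$$
Now (4.2) reduces to $\partial_t(A\bar A)+S_tG=0$. The coefficient of $\lambda$ is
$$(a_1h)'+a_3(s)\big(h'+\exp(-\kappa s)\,a_1'\big)=0 .$$

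Suppose that $a_3\ne0$. Then $(a_1h)'\neq0$, and $1/a_3=\alpha+\beta\exp(-\kappa s)$ with constants satisfying $\alpha(a_1h)'=-h'$ and $\beta(a_1h)'=-a_1'$. The first relation gives $a_1=c/h-1/\alpha$. The second then gives $c=\beta=0$. So $a_1$ and $a_3$ are nonzero constants, contrary to (N3).

Hence $a_3=0$ and $a_1=c/h$ with $c\ne0$. Apply Lemma 9 with $\xi=(i,i)$ and coordinates $\exp(\kappa s),\exp(\kappa t)$ on $\mathcal P$. Here $P=a_1$ and $N=a_2$. Up to conjugation of $i$, the sums over the sides are $a_0-a_2$ and $a_0-a_2+ia_1$. They are nonzero at generic points of the curve $a_1=-2a_2$. On this curve the left side of (5.1) equals
$$4a_1\big(\kappa^2-h'^2/h^2\big)=16\kappa^2c_0c_2\,a_1/h^2\ne0.$$
So this stencil does not occur.

### 5.3 Lattices of the discrete Toda type

Write the lattice as $(T_m-1)f(x)=(T_n-1)\tilde f(y)$, and put $u=1/f'$, $v=1/\tilde f'$. Equation (4.4), with $g=0$ and $v$ replaced by $-v$, becomes
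$$(u''+v'')(u-v)=u'^2-v'^2.$$
This is the case $k=0$ of the auxiliary equation in the proof of [2, Lemma 2], there obtained for the seven-point lattices.

If one of the functions is constant, say $u$, then $v=u+c\exp(\kappa y)$. After normalization this is the first lattice in (ii).

Otherwise write $u'^2=Q_1(u)$ and $v'^2=Q_2(v)$ locally. Then
$$\big(Q_1'(u)+Q_2'(v)\big)(u-v)=2\big(Q_1(u)-Q_2(v)\big).$$
Applying $\partial_u\partial_v$ gives $Q_1''(u)=Q_2''(v)$, so both are polynomials of degree at most two. Setting $u=v$ gives $Q_1=Q_2$.

Nonconstant solutions of $u'^2=Q_1(u)$ differ only by a shift and a reflection of the argument. So we may take $v=u$. Up to a constant factor and an affine change of $x$, the function $u$ is one of
$$x,\quad x^2,\quad x^2-x,\quad e^{-x},\quad 1-e^{-x},\quad (e^x-1)^2e^{-x},\quad (e^x-1)(e^x-\kappa)e^{-x}.$$
Integrating $1/u$ gives the seven functions $f$ in (ii), in the same order.

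### 5.4 Lattices of the discrete relativistic Toda type

Orient the three bonds so that $e_1+e_2+e_3=0$, and put $x_i=p\cdot e_i$ and $u_i(x_i)=1/a_i$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the $u_i$. By (N1), $\sigma_1\ne0$. By (N3), the $u_i^2$ are distinct.

With $(i,j,k)$ running over cyclic permutations, define
$$\Omega=\sum(u_j+u_k)\,u_i',\qquad \delta_i=\partial_{x_j}-\partial_{x_k}.$$
Equation (2.2) is precisely $\Omega=0$. Equation (4.4), applied to the three pairs of sides, says that $\delta_i\big(\Omega/(u_j+u_k)\big)=0$. Suppose that $\Omega\not\equiv0$. Then
$$\delta_i\log\Omega=\frac{u_j'-u_k'}{u_j+u_k}.\tag{5.2}$$

Since $\sum\delta_i=0$, summation gives $\sum u_i'(u_j^2-u_k^2)=0$. Therefore
$$u_i'=\alpha+\beta u_i^2,\qquad i=1,2,3,$$
for some functions $\alpha,\beta$ of $p$. Applying $\delta_i$ to the $i$-th equation gives $\delta_i\alpha=-u_i^2\delta_i\beta$. Hence $\sum\delta_i\beta=\sum u_i^2\delta_i\beta=0$, and so $\delta_i\beta=\nu(u_j^2-u_k^2)$ for some function $\nu$.

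Now $\Omega=2\alpha\sigma_1+\beta\Sigma$, where $\Sigma=\sum u_i^2(u_j+u_k)$. Direct differentiation yields
$$\delta_i\Omega-\beta(u_j-u_k)\Omega=(u_j^2-u_k^2)\big[\beta(\beta\sigma_2-\alpha)+\nu(\Sigma-2u_i^2\sigma_1)\big].$$
By (5.2) the bracket vanishes for all three $i$. It follows that $\nu=0$, that $\alpha$ and $\beta$ are constants, and that $\beta(\beta\sigma_2-\alpha)=0$.

If $\alpha=0$, then $\beta\ne0$ and $\sigma_2=0$. This means $a_1+a_2+a_3=0$, contrary to (N3). So $\alpha\ne0$. The point $(u_1,u_2,u_3)$ then ranges over an open part of a surface $\mathcal P$. This is a plane $\sigma_1=\mathrm{const}$ if $\beta=0$, and the quadric $\sigma_2=\alpha/\beta$ if $\beta\ne0$. On it,
$$a_i'=-(\alpha a_i^2+\beta),\qquad a_i''=2\alpha a_i(\alpha a_i^2+\beta).$$

Apply Lemma 9 with $\xi^{e_1}=\xi^{e_2}=i$ and $\xi^{e_3}=-1$. On the curve $a_1+a_2+2a_3=0$ in $\mathcal P$, the ratio $a_1:a_2$ is not constant. So the sums over the sides, $\pm i(a_1-a_2)$, $\pm ia_1-a_3$ and $\pm ia_2-a_3$, are generically nonzero. The left side of (5.1) equals
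$$\frac{24\,(\alpha a_1a_2-\beta)\big(\alpha(a_1^2+a_2^2)+2\beta\big)}{a_1+a_2}.$$
For $\beta=0$ this is generically nonzero. For $\beta\ne0$ we have $\sigma_2=-1/(a_1a_2)$ on the curve, so $\beta=-\alpha a_1a_2$. The expression then becomes $48\alpha^2a_1a_2(a_1-a_2)^2/(a_1+a_2)$, which is again generically nonzero.

This contradiction shows that $\Omega=0$, so the lattice admits duality transformations. Theorem 2 is proved. ∎
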